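\documentclass[12pt]{amsart}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\sch}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Restrictions at odd primes for real curves of degree 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's 16th problem asks how the ovals of a real plane curve of a given
degree can be arranged. For curves with the maximal number of ovals the first
unsettled degree is 8. After the work of Viro, Fiedler, Korchagin, Shustin,
Chevallier and Orevkov six arrangements remain undecided (see \cite{O},
\cite{D}). Four of them consist of an empty oval and two nests, with $a$ and
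$19-a$ inner ovals, where $a=1,4,7,9$.

This paper does not decide any of the six cases. It proves new restrictions on
three of them. For $a=4$ and $a=9$ no degeneration of the curve brings the two
nests together at a node, or at any other simple singular point. For $a=4$ and
$a=7$ the curve cannot be symmetric. The obstructions come from the intersection
form of the double plane over the $3$-adic and $5$-adic integers.
\end{abstract}
\maketitle

\section{Statement of the theorem}

Let $f$ be a real form of degree 8 in three variables defining a non-singular
curve $A$. The real part $\R A\subset\R P^2$ has at most 22 ovals, and $A$ is
called an {\em $M$-curve} if it has exactly 22. We write the arrangement of the
ovals (the {\em real scheme}) in Viro's notation and consider the schemes
\begin{equation}\label{scheme}
\sch{\epsilon\sqcup 1\sch{a}\sqcup 1\sch{b}},\qquad
a+b=19,\quad 1\le a<b,\quad \epsilon\in\{0,1\}.
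\end{equation}
Here an oval $O_1$ encloses $a$ empty ovals and an oval $O_2$, outside $O_1$,
encloses $b$ empty ovals. We call these two configurations the {\em nests}.
If $\epsilon=1$ there is one more empty oval $O_3$ outside both nests, and $A$ is
an $M$-curve.

For $\epsilon=1$ the following is known (see \cite{V}, \cite{O}). The values
$a=2,5,8$ are realized by algebraic curves. The values $a=3,6$ are impossible.
The values $a=1,4,7,9$ are realized by pseudoholomorphic curves, and their
algebraic realizability is open.

Suppose that $A$ is a small real perturbation of a real curve with a real
isolated singular point $q$. We say that the nests {\em meet at $q$} if a Milnor
ball of $q$ intersects both $O_1$ and $O_2$. A singular point is {\em simple} if
it is of type $A_n$, $D_n$ or $E_n$. We call $A$ {\em symmetric} if it is
invariant under a non-trivial projective involution of $\R P^2$.

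\begin{thm}
Let $A$ have the real scheme \eqref{scheme} with $\epsilon=1$.
\begin{enumerate}
\item If the nests meet at a simple singular point, then $a\ne4,9$.
\item If $A$ is symmetric, then $a\in\{1,2,5,9\}$.
\end{enumerate}
Statement {\rm(1)} also holds for $\epsilon=0$ if the singular point is a node.
\end{thm}

\begin{rmk}
As in \cite{M}, we turn regions of $\R P^2$ into closed surfaces in a
4-manifold. We use the arithmetic of their homology classes rather than the
adjunction inequality. The study of these classes in the double plane goes back
to Arnold \cite{A} and Rokhlin \cite{R}, and the arithmetic of the eigenlattices
was developed by Kharlamov and Nikulin (see \cite{N}, \cite{DK}). The closest
earlier work on the schemes \eqref{scheme} is \cite{O}, where they are studied
through invariants of braids. Passing to the quotient of a symmetric $M$-curve
is an idea of Fiedler \cite{F}.
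\end{rmk}

\section{Proof of Theorem 1}

Choose the sign of $f$ so that $f>0$ on the non-orientable component of
$\R P^2-\R A$. The set $R=\{f\le0\}$ consists of a disk $R_1$ with $a$ holes, a
disk $R_2$ with $b$ holes and, if $\epsilon=1$, a disk $R_3$.

Let $X=\{w^2=f\}$ be the double plane. It is simply connected, with
$\chi(X)=46$ and $p_g(X)=3$. The lattice $H=H_2(X;\Z)$ is unimodular of rank 44.
The preimage $h$ of a line is the canonical class, so $h$ is characteristic and
$h^2=2$. Hence $h^\perp$ is even. The covering involution acts on $h^\perp$ as
$-1$. There are two real structures
$$c(x,w)=(\bar x,\bar w),\qquad c'(x,w)=(\bar x,-\bar w).$$
Both send $h$ to $-h$, and $c'=-c$ on $h^\perp$. Their fixed sets are the
doubles of $\{f\ge0\}$ and of $R$ respectively.

We use the following standard facts about a real structure $\sigma$ on $X$ with
$\Fix\sigma\ne\emptyset$ (see \cite{DK}). Here $b_*$ is the total Betti number
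modulo 2.
\begin{itemize}
\item The trace of $\sigma$ on $H$ is $\chi(\Fix\sigma)-2$.
\item If $b_*(\Fix\sigma)=b_*(X)-2d$, then each eigenlattice of $\sigma$ has
determinant $\pm2^d$. If $d=0$, then $\sigma$ acts trivially on $H/2H$.
\item The real parts of the holomorphic 2-forms $\omega$ with
$\sigma^*\omega=\bar\omega$ span a maximal positive subspace of the invariant
part of $H\otimes\R$.
\item An orientable component $\Sigma$ of $\Fix\sigma$ has
$\Sigma^2=-\chi(\Sigma)$.
\end{itemize}

Let $\Lambda\subset h^\perp$ be the invariant lattice of $c'$. We have
$\chi(\Fix c')=2\epsilon-34$ and $b_*(\Fix c')=42+2\epsilon$. Therefore
\begin{equation}\label{lambda}
\Lambda\ \text{has signature}\ (3,1+\epsilon)\quad\text{and}\quad
|\det\Lambda|=2^{2-\epsilon}.
\end{equation}
The doubles of the regions $R_i$ give pairwise orthogonal classes
$r_i\in\Lambda$ with
\begin{equation}\label{squares}
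r_1^2=2(a-1),\qquad r_2^2=2(b-1),\qquad r_3^2=-2.
\end{equation}

If $\epsilon=1$, then $\Fix c$ consists of 19 spheres and a connected surface of
Euler characteristic $-4$. Thus $b_*(\Fix c)=46$. In this case $c$ is trivial
modulo 2, its $(-1)$-eigenlattice $H_-$ is unimodular, and
$\Lambda=H_-\cap h^\perp$.

Both statements of the theorem rest on the following observation.

\begin{lem}\label{padic}
Let $p$ be an odd prime and let $L$ be a unimodular $\Z_p$-lattice of rank 3 and
determinant $D$. Let $x\in L$ be such that $x^2$ is a unit and $-Dx^2$ is not a
square modulo $p$. Then the square of every non-zero vector of $L\otimes\Q_p$
orthogonal to $x$ has even valuation.
\end{lem}

\begin{proof}
The lattice $x^\perp$ is unimodular of rank 2 and has determinant $D/x^2$. By
the hypothesis it is anisotropic modulo $p$. So the square of each of its
primitive vectors is a unit.
\end{proof}

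\subsection*{The case of a node}
Suppose the nests meet at a node. In suitable local coordinates $f=t+u^2-v^2$
with $t>0$, and the two pieces of $\{v^2\ge u^2+t\}$ belong to $R_1$ and $R_2$.
Consider the vanishing sphere
$$\{u\in i\R,\ v,w\in\R,\ w^2+v^2-u^2=t\}\subset X.$$
The involution $c'$ acts on it by $(u,v,w)\mapsto(-u,v,-w)$, preserving the
orientation. Hence its class $\delta$ lies in $\Lambda$, and $\delta^2=-2$. The
sphere meets $\Fix c'$ transversally in the two points $(0,\pm\sqrt t,0)$, one
over $R_1$ and one over $R_2$. We orient the doubles so that
$$\delta\cdot r_1=\delta\cdot r_2=1,\qquad \delta\cdot r_3=0.$$

Let $L\subset\Lambda\otimes\Z_5$ be the orthogonal complement of $\delta$ and,
if $\epsilon=1$, of $r_3$. By \eqref{lambda} it is unimodular of rank 3. Up to
squares its determinant is
$$D=\pm2^{2-\epsilon}\cdot2^{1+\epsilon}=\pm8.$$
The vectors $x=2r_1+\delta$ and $y=2r_2+\delta$ lie in $L$, and by
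\eqref{squares}
\begin{equation}\label{gram}
x^2=8a-6,\qquad y^2=8b-6,\qquad x\cdot y=2.
\end{equation}
This gives
$$\begin{array}{c|c|c|c}
(a,b)& x^2& y^2& x^2y^2-(x\cdot y)^2\\ \hline
(4,15)&26&114&2960=5\cdot592\\
(9,10)&66&74&4880=5\cdot976
\end{array}$$
In both cases $x^2\equiv1\pmod5$, so $-Dx^2\equiv\pm2$ is not a square modulo 5.
The vector $z=y-\frac{x\cdot y}{x^2}\,x$ is orthogonal to $x$, and
$$z^2=\frac{x^2y^2-(x\cdot y)^2}{x^2}$$
has valuation 1. This contradicts Lemma \ref{padic}.

\subsection*{Other simple singular points}
Let $\epsilon=1$ and let the nests meet at a simple point $q$ with Milnor number
$\mu$. We show that $q$ is a node.

Let $W\subset X$ be the Milnor fiber over the Milnor ball of $q$. The group
$M=H_2(W)$ is an irreducible negative definite root lattice of rank $\mu$. It is
contained in $h^\perp$ and is invariant under $c$. For a root $v\in M$ the
vectors $v_\pm=\frac12(v\pm cv)$ lie in $H$, since $c$ is trivial modulo 2. They
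belong to $M\otimes\Q$ and to the even lattice $h^\perp$, and
$v_+^2+v_-^2=-2$. So one of them is zero, and every root is an eigenvector of
$c$. Since $M$ is irreducible, $c'$ acts on it as $+1$ or as $-1$.

Let $\Phi=W\cap\Fix c'$. This surface meets the doubles of both $R_1$ and $R_2$,
so it is disconnected. The Smith inequality gives $b_*(\Phi)\le1+\mu$. If
$c'=-1$ on $M$, the Lefschetz formula gives $\chi(\Phi)=1-\mu$. Adding these
relations we get $b_0(\Phi)+b_2(\Phi)\le1$, a contradiction.

Therefore $M\subset\Lambda$, and $\mu\le2$ by \eqref{lambda}. Moreover
$\chi(\Phi)=1+\mu$, so $b_1(\Phi)=0$. The doubles of $R_1$ and $R_2$ have
positive genus, hence neither is contained in $W$. It follows that
$\partial\Phi$ has at least two components. If $\mu=2$, then $q$ is a cusp. A
cusp has one real branch, so $\partial\Phi$ would be a single circle. Thus
$\mu=1$, and statement (1) is proved.

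\subsection*{Symmetric curves}
Let $\epsilon=1$ and let $A$ be invariant under
$s(x_0,x_1,x_2)=(x_0,x_1,-x_2)$. Since $s$ preserves the non-orientable region,
$f\circ s=f$. Since $A$ is non-singular and $f$ is even in $x_2$, the curve
avoids the point $(0:0:1)$ and is transverse to the axis $x_2=0$. So $s$ has 8
fixed points on $A$, and the quotient $A/s$ is a real curve of genus 9.

We claim that $s$ reverses the orientation of every invariant oval. Suppose
there are $P$ pairs of interchanged ovals, $Z$ invariant ovals without fixed
points, and $F$ invariant ovals with fixed points. Each oval of the last kind
carries two fixed points, so $F\le4$. We have $2P+Z+F=22$, and the Harnack
inequality for $A/s$ gives $P+Z+\min(F,1)\le10$. Hence $F>0$ and
$22\le18-Z+4$. Thus $Z=0$, which proves the claim.

The ovals $O_1,O_2,O_3$ enclose different numbers of ovals, so each is
invariant. By the claim, $s$ reverses the orientation of each $R_i$. The lift
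$S(x,w)=(sx,-w)$ also exchanges the two halves of the double of $R_i$.
Therefore $Sr_i=r_i$ for $i=1,2,3$.

The holomorphic 2-forms on $X$ are
$$\frac{\ell}{w}\,(x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2
+x_2\,dx_0\wedge dx_1),$$
where $\ell$ is a linear form. The involution $S$ acts on them with eigenvalues
$1,1,-1$. Let $\Lambda^\pm$ be the eigenlattices of $S$ in $\Lambda$. Then
$\Lambda^-$ has positive index 1. Since $r_3\in\Lambda^+$, its signature is
$(1,1)$ or $(1,0)$.

Put $m=a-1$ and $n=b-1$. We have to exclude the five cases
$$\begin{array}{c|ccccc}
a&3&4&6&7&8\\ \hline
(m,n)&(2,15)&(3,14)&(5,12)&(6,11)&(7,10)\\
p&3&3&5&3&5
\end{array}$$
In each column the prime $p$ divides one of $m,n$ exactly once, and the other
number is congruent to 2 modulo $p$.

Suppose $\Lambda^-$ has signature $(1,1)$. Then $\Lambda^+$ has rank 3, and
$|\det\Lambda^+|$ is a power of 2. The vectors $r_1,r_2,r_3$ form an orthogonal
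basis of $\Lambda^+\otimes\Q$. By \eqref{squares} the product $mn$ must then be a
square or twice a square. This fails, since $p$ divides $mn$ exactly once.

Suppose $\Lambda^-$ has rank 1, with generator $e$. As $Sh=h$, the lattice
$\Lambda^-$ is the $(-1)$-eigenlattice of $S$ in the unimodular lattice $H_-$.
So $e^2$ divides 2, and $e^2=2$ because $\Lambda$ is even. By \eqref{lambda},
$\det\Lambda=2$. Hence the orthogonal complement $L$ of $e$ and $r_3$ in
$\Lambda\otimes\Z_p$ is unimodular of rank 3, with $D=-2$ up to squares. It
contains $r_1$ and $r_2$. One of these vectors, call it $x$, has
$x^2\equiv4\pmod p$, so $-Dx^2\equiv8$ is not a square modulo $p$. The other is
orthogonal to $x$ and its square has valuation 1. This contradicts Lemma
\ref{padic} and proves statement (2). \qed

\section{Applications}

\begin{cor}
The open schemes $\sch{1\sqcup1\sch4\sqcup1\sch{15}}$ and
$\sch{1\sqcup1\sch7\sqcup1\sch{12}}$ are not realized by symmetric curves of
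degree 8. Neither is the realizable scheme
$\sch{1\sqcup1\sch8\sqcup1\sch{11}}$.
\end{cor}

\begin{cor}\label{join}
The open schemes $\sch{1\sqcup1\sch4\sqcup1\sch{15}}$ and
$\sch{1\sqcup1\sch9\sqcup1\sch{10}}$ cannot be obtained by perturbing a curve of
degree 8 so that the two nests meet at a simple singular point.
\end{cor}

\begin{rmk}
The argument for nodes has no analog for $a=1,2,5,7,8$. Over $\Q$ the lattice
$L$ is $\sch2\oplus\sch2\oplus\sch2$, so \eqref{gram} asks for two vectors in
Euclidean 3-space with rational coordinates, squares $4a-3$ and $4b-3$, and
product 1. For these five values of $a$ one can take, respectively,
\begin{gather*}
(1,0,0),(1,2,8);\qquad (1,2,0),(1,0,8);\qquad (3,2,2),(-1,-4,6);\\
(3,4,0),(-5,4,2);\qquad (5,2,0),(1,-2,6).
\end{gather*}
In particular, the obstruction vanishes for all three schemes known to be
algebraic.
\end{rmk}

Crossing the discriminant at a generic point changes $\chi(\{f\le0\})$ by
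$\pm1$. For the schemes \eqref{scheme} with $\epsilon=0$ this Euler
characteristic is $-17$, while the Petrovsky inequality allows $-18$. For two of
these schemes the missing step cannot be made.

\begin{prop}
Let $A$ have the real scheme $\sch{1\sch4\sqcup1\sch{15}}$ or
$\sch{1\sch9\sqcup1\sch{10}}$. Then every generic crossing of the discriminant
out of the rigid isotopy class of $A$ increases $\chi(\{f\le0\})$.
\end{prop}

\begin{proof}
A crossing that decreases $\chi(R)$ removes a disk component of $R$, makes a new
hole in $R$, or attaches a band to $R$. There are no disk components. By Theorem
1 a band cannot connect $R_1$ with $R_2$. In the remaining cases the new curve
has 21 or 22 ovals, and it divides $\R P^2$ into two halves with Euler
characteristics $-18$ and $19$. By the Gudkov--Rokhlin and
Gudkov--Krakhnov--Kharlamov congruences (see \cite{V}), the orientable half of a
curve of degree 8 with 21 or 22 ovals has Euler characteristic $0$ or $\pm1$
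modulo 8. Neither $-18$ nor $19$ has this form.
\end{proof}

\begin{rmk}
By Corollary \ref{join}, the cases $a=4$ and $a=9$ of Hilbert's problem would be
settled in the negative by showing that the nests of an algebraic curve with the
scheme \eqref{scheme} can always be joined by a node. We have not proved this. A
proof would have to use more than the topology of the double plane, since both
schemes are realized by pseudoholomorphic curves \cite{O}.
\end{rmk}

\begin{thebibliography}{DK}

\bibitem[A]{A} V.~I.~Arnold, {\em On the distribution of the ovals of real plane
curves, involutions of 4-dimensional manifolds, and the arithmetic of integer
valued quadratic forms}, Funct. Anal. Appl. 5 (1971).

\bibitem[D]{D} A.~Demory, {\em Non-primitive combinatorial patchworking of
maximal real algebraic plane curves}, arXiv:2612.02308.

\bibitem[DK]{DK} A.~Degtyarev, V.~Kharlamov, {\em Topological properties of real
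algebraic varieties: Rokhlin's way}, Russian Math. Surveys 55 (2000).

\bibitem[F]{F} T.~Fiedler, {\em Additional inequalities in the topology of real
plane algebraic curves}, Math. USSR-Izv. 27 (1986).

\bibitem[M]{M} G.~Mikhalkin, {\em Adjunction inequality for real algebraic
curves}, arXiv:math/9608209.

\bibitem[N]{N} V.~V.~Nikulin, {\em Integral symmetric bilinear forms and some of
their applications}, Math. USSR-Izv. 14 (1980).

\bibitem[O]{O} S.~Yu.~Orevkov, {\em Classification of flexible $M$-curves of
degree 8 up to isotopy}, Geom. Funct. Anal. 12 (2002).

\bibitem[R]{R} V.~A.~Rokhlin, {\em Congruences modulo 16 in Hilbert's sixteenth
problem}, Funct. Anal. Appl. 6 (1972).

\bibitem[V]{V} O.~Ya.~Viro, {\em Progress in the topology of real algebraic
varieties over the last six years}, Russian Math. Surveys 41 (1986).

\end{thebibliography}
\end{document}
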